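\documentclass[12pt,twoside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\isoto}{\overset{\sim}{\rightarrow}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\bM}{{\mathbf M}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Char}{\operatorname{char}}
\newcommand{\LCS}{\operatorname{LCS}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

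\numberwithin{equation}{section}

\begin{document}

\title[Residues for weakly log canonical pairs]{Residues and adjunction for weakly log canonical pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct residue isomorphisms onto all lc centers of locally toric weakly log canonical pairs, in any characteristic and under an optimal condition on the degree. This answers a question of Ambro. Over $\C$ we remove the toric assumption. The sources of an lc center are unique up to isogeny, adjunction and its inversion hold in every codimension, and the moduli part is torsion if and only if the sources are isotrivial.
\end{abstract}

\maketitle


\section*{Introduction}


The aim of this paper is to restrict the log canonical sheaves of a weakly log canonical (wlc) pair to an arbitrary lc center. These pairs were introduced by Ambro~\cite{TFR2}. A semi-log canonical pair is obtained from its normalization by gluing the conductor along an involution. For a wlc pair, the gluing is along a finite morphism of any degree.

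Suppose $(X,B)$ is wlc and locally isomorphic to a toric pair {\em with normal irreducible components}. Let $Z$ be an lc center, with normalization $Z^n$. Ambro~\cite[Theorem 5.8]{TFR2} constructs a residue isomorphism from $(X,B)$ to $Z^n$, by restricting repeatedly to the $\LCS$ locus, the union of the lc centers of positive codimension. He asks~\cite[Question 5.12]{TFR2} whether a residue isomorphism exists for arbitrary toric models, and whether the moduli part of adjunction is then torsion.

The pinch point $X=\Spec \C[x^2,xy,y]$ shows the difficulty. Let $B$ be the image of the line $(x=0)$, and $\omega=(\frac{dx}{x}\wedge\frac{dy}{y})^{\otimes 2}$. The $\LCS$ locus consists of $B$ and the double line, which has coordinate $s=x^2$. The residues of $\omega$ on these lines are $(\frac{dy}{y})^{\otimes 2}$ and $\frac14(\frac{ds}{s})^{\otimes 2}$. They do not glue, since their residues at the origin are $1$ and $\frac14$. We therefore give up gluing, and compare directly all iterated residues which end at $Z$. In characteristic zero they differ by {\em positive rational} factors. So they form a finite ordered set, which monodromy cannot permute.

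We work over an algebraically closed field $k$. Let $w$ be the number of roots of unity in its prime field: $w=2$ if $\Char k=0$, and $w=p-1$ if $\Char k=p>0$. Call an integer $r\ge 1$ {\em admissible} if $rB$ has integer coefficients and $\omega^{[r]}_{(X,B)}$ is invertible. Both parts of Ambro's question have a positive answer.

\begin{thm}\label{A}
Let $(X,B)$ be a locally toric wlc pair, and $Z$ an lc center. There exists a canonical boundary $B_{Z^n}$, effective if $B$ is, such that $(Z^n,B_{Z^n})$ is a locally toric log canonical pair with the following property. For every admissible $r\in w\Z$, the divisor $rB_{Z^n}$ has integer coefficients and there is a canonical residue isomorphism
$$
\Res^{[r]}_{X\to Z^n}\colon \omega^{[r]}_{(X,B)}|_{Z^n}\isoto \omega^{[r]}_{(Z^n,B_{Z^n})}.
$$
For every $r\notin w\Z$, this fails for some pair for which $r$ is admissible.
\end{thm}

Our main result has no toric assumption. A {\em source} of $Z$ is the function field and differential form reached by a maximal sequence of residues over the generic point of $Z$ (Definition~\ref{src}). Two sources are {\em isogenous} if they have a common finite extension over $k(Z)$ in which the two forms differ by a positive rational factor.

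\begin{thm}\label{B}
Let $(X,B)$ be a weakly normal log pair over $\C$. Let $Z$ be an lc center such that $B$ is effective near the generic point of $Z$.
\begin{itemize}
\item[a)] Any two sources of $Z$ are isogenous. In particular, they have the same transcendence degree $\delta(Z)$ over $\C(Z)$.
\item[b)] All sources induce the same adjunction formula
$$
(K_X+B)|_{Z^n}\sim_\Q K_{Z^n}+B_{Z^n}+\bM_{Z^n},
$$
and the same moduli b-divisor $\bM$. Moreover, $\bM$ is b-semiample.
\item[c)] Suppose $\delta(Z)=0$, which holds in the locally toric case. For every even admissible $r$, the divisor $rB_{Z^n}$ has integer coefficients, $r\bM\sim 0$, and there is a canonical residue isomorphism
$\omega^{[r]}_{(X,B)}|_{Z^n}\isoto \omega^{[r]}_{(Z^n,B_{Z^n})}$.
\item[d)] In general, the following are equivalent: there is a crepant residue isomorphism in some degree (Definition~\ref{crep}); $\bM$ is torsion; the dlt sources of $Z$ are isotrivial.
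\item[e)] Suppose $B$ is effective. Then so is $B_{Z^n}$. The non-lc locus of the generalized pair $(Z^n,B_{Z^n}+\bM)$ is the preimage of the non-wlc locus of $(X,B)$. The generalized pair is klt if and only if $(X,B)$ is wlc near $Z$ and $Z$ contains no other lc center.
\end{itemize}
\end{thm}

The remaining assumptions cannot be dropped. Two iterated residues may induce different boundaries on $Z$ if $B$ is not effective (Example~\ref{neg}). The same happens in positive characteristic for pairs which are not locally toric, even if the normalization is log smooth (Example~\ref{wild}).

For normal $X$, Koll\'ar~\cite{Kol16} proved that sources are unique up to crepant birational equivalence, compatibly with residues. His theorem is our main tool, although its conclusion fails for wlc pairs (Example~\ref{iso}). Residues of even degree at zero-dimensional sources were used in~\cite{FMM} and~\cite[Appendix B]{ABB} to compute the index of semi-log canonical Calabi--Yau pairs of coregularity zero, and part c) is in the same spirit. For normal $X$, adjunction and its inversion in any codimension are due to Hacon~\cite{Hac14} and Fujino--Hashizume~\cite{FH1,FH2}. The idea of computing the moduli part on a minimal lc center appears in~\cite{FG14}. The positivity of the moduli part of a fibration is taken from Ambro~\cite{Amb05} and Bakker--Filipazzi--Mauri--Tsimerman~\cite{BFMT}; the latter is used only for the semiampleness in b) and for Corollary~\ref{pair}. Our contribution is the comparison between the branches of $X$, and the descent to $Z^n$ which follows from it.

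Section 1 fixes notation and states the results we quote. Section 2 proves Theorem~\ref{A}, and uses no minimal model theory. In Section 3 we prove the uniqueness of sources (Theorem~\ref{uniq}), and in Section 4 we deduce the rest of Theorem~\ref{B}.


\section{Preliminary on log pairs, iterated residues}


An {\em $r$-form} on a function field $F/k$ of transcendence degree $d$ is a non-zero element of $(\wedge^d\Omega^1_{F/k})^{\otimes r}$. We use the same term for separable algebraic extensions of $F$, and identify a form with its pullback to such an extension. An $r$-form on a variety is a choice of an $r$-form on each irreducible component. On a normal variety, $(\omega)$ is the divisor of the form $\omega$. If $\omega$ has a pole of order $r$ along a prime divisor $E$, its Poincar\'e residue $\Res_E\omega$ is an $r$-form on $E$. Log canonical singularities and lc centers are defined by divisorial valuations. Boundaries may have negative coefficients, and irreducible components count as lc centers.

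\subsection{Weakly normal log pairs}

We recall the definitions of~\cite[Section 3]{TFR2}. Let $X$ be weakly normal and $S_2$, with normalization $\pi\colon\bar X\to X$. The conductors $C\subset X$ and $\bar C\subset\bar X$ are reduced, of pure codimension one, and $\pi$ induces a finite morphism $g\colon \bar C^n\to C^n$ of their normalizations. Let $B$ be the closure of a $\Q$-divisor on the smooth locus of $X$, and $\bar B$ its closure in $\bar X$. The sections of $\omega^{[r]}_{(X,B)}$ are the rational $r$-differentials $\omega$ such that $(\omega)+r(\bar C+\bar B)\ge 0$ on $\bar X$, and whose residue on $\bar C^n$ is pulled back from $C^n$. One calls $(X,B)$ a {\em weakly normal log pair} if some $r$ is admissible.

Suppose $rB$ has integer coefficients. By~\cite[Lemma 3.4]{TFR2}, an $r$-form $\omega$ trivializes $\omega^{[r]}_{(X,B)}$ if and only if
\begin{equation}\label{gen}
(\omega)+r(\bar C+\bar B)=0 \quad\text{and}\quad \Res_{\bar C^n}\omega=g^*\eta
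\end{equation}
for some $r$-form $\eta$ on $C^n$. We then call $\omega$ a {\em generator}.

The {\em non-wlc locus} $(X,B)_{-\infty}$ is the image of the non-lc locus of $(\bar X,\bar C+\bar B)$. The pair is {\em wlc} if this locus is empty. The {\em lc centers} of $(X,B)$ are those images of lc centers of $(\bar X,\bar C+\bar B)$ which are not contained in $(X,B)_{-\infty}$.

The following construction will provide examples.

\begin{lem}\label{pinch}
Let $g\colon Q\to P$ be a finite, generically \'etale morphism of normal affine varieties, of degree at least two. Suppose $P$ is irreducible and dominated by each component of $Q$. Set $\bar X=Q\times\bA^1_y$ and $X=\Spec(\cO(P)+y\cO(\bar X))$. Then $X$ is weakly normal and $S_2$, with normalization $\bar X$ and conductors $C=P$, $\bar C=Q\times 0$.

If $\eta$ is an $r$-form on $P$, then $(\frac{dy}{y})^{\otimes r}\otimes g^*\eta$ is a generator for the boundary given by $\bar B=-\frac1r(g^*\eta)\times\bA^1$.
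\end{lem}

\begin{proof}
The ring $\cO(X)$ is finite over $\cO(P)[y]$, and $\bar X\to X$ is an isomorphism where $y\ne0$. Since $P$ is normal, $\cO(\bar X)/\cO(X)=\cO(Q)/\cO(P)$ is a non-zero torsion free $\cO(P)$-module. So $X$ is $S_2$, with conductor ideal $y\cO(\bar X)$. Let $f\in\cO(\bar X)$, and suppose $f^2,f^3\in\cO(X)$, or $f^p\in\cO(X)$ with $p=\Char k>0$. As $g$ is generically \'etale, $f|_Q$ lies in $k(P)$, hence in $\cO(P)$. Thus $f\in\cO(X)$, and $X$ is weakly normal. The last claim follows from~\eqref{gen}.
\end{proof}

\subsection{Flags}

In the rest of this section, $\Char k=0$. Let $\omega$ be an $r$-form on a function field $F$. A {\em divisorial valuation} of $F$ is $v=\lambda\ord_E$, where $\lambda\in\Q_{>0}$ and $E$ is a prime divisor on a normal model of $F$. Its {\em log discrepancy} is
$$
a(v,\omega)=\lambda\Big(1+\frac1r\ord_E(\omega)\Big).
$$
The restriction of $v$ to a subfield containing $k$ is trivial or divisorial, and the extensions of $v$ to a finite extension of $F$ are divisorial.

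A {\em flag} of $(F,\omega)$ is a sequence $\nu=(E_1,\ldots,E_j)$, $j\ge 0$, of the following kind. Starting from $(F_0,\omega_0)=(F,\omega)$, each $E_i$ is a prime divisor on a normal model of $F_{i-1}$ with $a(\ord_{E_i},\omega_{i-1})=0$, and $(F_i,\omega_i)=(k(E_i),\Res_{E_i}\omega_{i-1})$. We identify $\nu$ with the composite of the valuations $\ord_{E_i}$. Its residue field is $k(\nu)=F_j$, and we set $\Res_\nu\omega=\omega_j$. If $h$ is a unit for $\nu$, with residue class $\bar h$, then $\nu$ is also a flag of $(F,h\omega)$, and $\Res_\nu(h\omega)=\bar h\Res_\nu\omega$.

The flag $\nu$ is {\em maximal over} a subfield $K\subseteq k(\nu)$ if $a(u,\Res_\nu\omega)\ne0$ for every divisorial valuation $u$ of $k(\nu)$ which is trivial on $K$. If $K=k$, we just say {\em maximal}.

\begin{lem}\label{fin}
Let $F\subseteq F'$ be a finite extension.
\begin{itemize}
\item[a)] $a(v,\omega)=a(v|_F,\omega)$ for every divisorial valuation $v$ of $F'$.
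\item[b)] A valuation $\nu'$ of $F'$ is a flag of $(F',\omega)$ if and only if $\nu=\nu'|_F$ is a flag of $(F,\omega)$. In this case $k(\nu')$ is finite over $k(\nu)$, and $\Res_{\nu'}\omega=e^r\Res_\nu\omega$ for a positive integer $e$. Moreover, $\nu'$ is maximal if and only if $\nu$ is.
\item[c)] Let $Q\to P$ be a finite morphism of normal varieties inducing $F\subseteq F'$. If a valuation of $F$ has center $\xi\in P$, then each point of $Q$ over $\xi$ is the center of one of its extensions.
\end{itemize}
\end{lem}

\begin{proof}
Let $\ord_{E'}|_F=e\ord_E$. Choose local parameters $t,t'$ at $E,E'$, so that $t=ut'^e$ with $u$ a unit. Choose $x_2,\ldots,x_d\in F$ which lift a transcendence basis of $k(E)$, and set $\theta=\frac{dt}{t}\wedge dx_2\wedge\cdots\wedge dx_d$. Since $\frac{dt}t=e\frac{dt'}{t'}+\frac{du}u$, the form $\theta$ has a simple pole at both $E$ and $E'$, and $\Res_{E'}\theta=e\Res_E\theta$. Writing $\omega=f\theta^{\otimes r}$, we obtain a), and the residue formula for flags of length one. The extensions of a composite valuation are the composites of extensions of its factors. So b) follows by induction on the length, its last assertion being a consequence of a).

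For c), we may enlarge $F'$ so that it is Galois over $F$. As $P$ is normal, the Galois group acts transitively on the fiber over $\xi$.
\end{proof}

\subsection{Results on normal pairs}

Let $V$ be normal and quasi-projective, and $\omega$ an $r$-form on $V$ with $r$ even. Suppose $\Delta=-\frac1r(\omega)$ is effective and $(V,\Delta)$ is lc. A {\em dlt model} is a projective birational morphism $Y\to V$ such that $Y$ is $\Q$-factorial, $\Delta_Y=-\frac1r(\omega)$ is effective on $Y$, and $(Y,\Delta_Y)$ is dlt. Dlt models exist, and any finitely many divisors of log discrepancy zero appear on one of them~\cite[Corollary 1.38]{Kbook}.

We use the following facts from~\cite[4.16--4.19]{Kbook}. The lc centers $S$ of a dlt pair $(Y,\Delta_Y)$ are the irreducible components of intersections of components of $\lfloor\Delta_Y\rfloor$, and they are normal. A chain of lc centers from $Y$ to $S$, each of codimension one in the previous one, defines a flag with residue field $k(S)$. Its residue $\Res_S\omega$ does not depend on the chain. With $\Delta_S=-\frac1r(\Res_S\omega)$, the pair $(S,\Delta_S)$ is dlt, and its lc centers are the lc centers of $(Y,\Delta_Y)$ contained in $S$.

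\begin{thm}[{Koll\'ar~\cite[Proposition 14, Corollary 11]{Kol16}}]\label{kol}
Let $f\colon Y\to T$ be a projective surjective morphism of normal irreducible varieties, with connected fibers. Let $r$ be even, and $\omega$ an $r$-form such that $(Y,-\frac1r(\omega))$ is dlt.
\begin{itemize}
\item[a)] If $W,W'$ are minimal lc centers with $f(W)=f(W')$, there is a birational map $W\dashrightarrow W'$ which identifies $\Res_W\omega$ and $\Res_{W'}\omega$.
\item[b)] Let $S$ be an lc center, with Stein factorization $S\to T_S\to T$. If $T'\subseteq T$ is the image of an lc center, then each irreducible component of the preimage of $T'$ in $T_S$ is the image of an lc center of $(S,\Delta_S)$.
\end{itemize}
\end{thm}

The next two results are over $\C$.

\begin{thm}[{Fujino--Hashizume~\cite[Theorem 1.6]{FH1}}]\label{fh}
Let $(V,\Delta)$ be a normal quasi-projective log pair with $\Delta\ge0$, and $N$ its non-lc locus. There is a projective crepant birational morphism $\mu\colon (Y,\Delta_Y)\to(V,\Delta)$ such that $Y$ is $\Q$-factorial, $\Delta_Y\ge 0$, the pair $(Y,\Delta_Y^{<1}+\Supp\Delta_Y^{\ge1})$ is dlt, and $\mu^{-1}(N)=\Supp\Delta_Y^{>1}$.
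\end{thm}

\begin{thm}\label{mod}
Let $(S,\Delta)\to T$ be a contraction of normal projective varieties, with $K_S+\Delta\sim_\Q0$. Suppose the generic fiber is klt, with effective boundary. Let $\bM$ be the moduli b-divisor.
\begin{itemize}
\item[a)] {\rm (\cite[Proposition 3.1]{Amb05})} $\bM$ commutes with generically finite base change.
\item[b)] {\rm (\cite[Theorem 3.3]{Amb05})} There are surjective morphisms $T\leftarrow\bar T\to T^!$, the first generically finite, and an lc-trivial fibration $(S^!,\Delta^!)\to T^!$ with b-nef and big moduli b-divisor $\bM^!$, with the following properties. The two families of pairs become isomorphic over a dense open subset of $\bar T$, and $\bM,\bM^!$ have the same pullback to $\bar T$.
\item[c)] {\rm (\cite[Theorem 1.5]{BFMT})} $\bM$ is b-semiample.
\end{itemize}
\end{thm}


\section{Residues for locally toric pairs}


In this section $k$ has any characteristic, and $\bF$ is its prime field. A wlc pair $(X,B)$ is {\em locally toric} if each closed point $x\in X$ admits a {\em chart}
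$$
(X,x)\leftarrow (U,y)\to (X',x').
$$
Here both maps are \'etale, $(X'=\Spec k[\cM],B')$ is a toric wlc pair, $x'$ lies in the closed orbit of $X'$, and $B,B'$ have the same pullback to $U$. By Artin approximation, this is the same as being locally analytically isomorphic to a toric wlc pair (see~\cite[Section 5.1]{TFR2}). The components of $X'$ need not be normal.

\subsection{Construction of the residue}

\begin{lem}\label{desc}
Let $K$ be a function field, with separable closure $K^s$, and let $w\mid r$. Let $R$ be a finite non-empty set of $r$-forms on $K^s$, stable under the Galois group. Suppose the quotient of any two elements of $R$ is an $r$-th power in $\bF^\times$. Then every element of $R$ is an $r$-form on $K$, and $R$ has a distinguished element $\max R$.
\end{lem}

\begin{proof}
If $\Char k=p>0$, the only $r$-th power in $\bF^\times$ is $1$, so $R$ has a single element. If $\Char k=0$, the quotients are positive rational numbers. So $R$ is totally ordered by setting $\alpha\le\beta$ if $\beta/\alpha\ge1$. The Galois group preserves this order, and a finite totally ordered set has no non-trivial automorphism.
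\end{proof}

Let $(X,B)$ be a wlc pair with a generator $\omega$ of degree $r$. Let $Z$ be an lc center of codimension $c$, and $K=k(Z)$. A {\em chain over $Z$} is a sequence $(V_0,\rho_0),\ldots,(V_c,\rho_c)$ such that:
\begin{itemize}
\item $V_0$ is a component of $\bar X$, and $\rho_0=\omega|_{V_0}$.
\item $V_i$ is the normalization of a prime divisor of $V_{i-1}$ at which $\rho_{i-1}$ has a pole of order $r$, and $\rho_i$ is the residue of $\rho_{i-1}$.
\item The finite morphism $V_c\to X$ has image $Z$.
\end{itemize}
There are only finitely many chains.

Consider first a toric pair, with $X=\Spec k[\cM]$ and $\cM=(M,\Delta,(S_\sigma)_{\sigma\in\Delta})$. Set $\Lambda_\sigma=S_\sigma-S_\sigma$. Let $\omega_\sigma$ be the invariant volume form of $\Spec k[\Lambda_\sigma]$ defined by an orientation of $\Lambda_\sigma$. If $\sigma$ is a face of a facet $F$, let $d_{\sigma\prec F}$ be the index of $\Lambda_\sigma$ in $\Lambda_F\cap(\sigma-\sigma)$. By weak normality, $d_{\sigma\prec F}$ is invertible in $k$~\cite[Proposition 2.17]{TFR1}.

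\begin{lem}\label{model}
Let $(X,B)$ be a toric wlc pair, $r$ admissible, and $Z=X_\sigma$ an lc center. There exist a generator $\omega$ and $m\in S_\sigma$ with the following property. Chains over $Z$ exist, and for each of them $k(V_c)$ is separable over $K$ and
$$
\rho_c=q^r\chi^m\omega_\sigma^{\otimes r}\quad\text{for some } q\in\bF^\times.
$$
\end{lem}

\begin{proof}
By~\cite[Lemmas 4.6 and 4.9]{TFR2} and their proofs, there is a generator which restricts to $c_F\chi^m\omega_F^{\otimes r}$ on the component $\Spec k[\Lambda_F\cap F]$ of $\bar X$. The constants satisfy
$$
c_F=c_\tau(\pm d_{\tau\prec F})^r
$$
for every codimension one face $\tau\prec F$, where $c_\tau\in k^\times$ depends only on $\tau$. Since $X$ is $S_2$, any two facets are joined by a sequence of facets meeting in codimension one~\cite[Lemma 2.8]{TFR2}. If we rescale so that one $c_F$ equals $1$, all $c_F$ become $r$-th powers in $\bF^\times$.

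The log discrepancy function is $\psi=m/r$, and the lc centers correspond to the cones which contain $\psi$~\cite[Lemma 4.12]{TFR2}. The element $m$ lies in the lattice and in the cone of the core of $X$~\cite[Lemma 4.9, Proposition 4.10]{TFR2}. The core is normal~\cite[Proposition 2.14]{TFR2}, so $m$ lies in its semigroup. As $m\in\sigma$, we obtain $m\in S_\sigma$.

The chains over $Z$ are given by the sequences of faces $F=\sigma_0\succ\cdots\succ\sigma_c=\sigma$, with $F$ a facet and each step of codimension one. Here $V_i=\Spec k[\Lambda_F\cap\sigma_i]$. Up to sign, the residue of an invariant volume form along an invariant prime divisor is the invariant volume form of that divisor. The morphism $V_c\to Z$ is separable of degree $d_{\sigma\prec F}$, and it pulls back $\omega_\sigma$ to $\pm d_{\sigma\prec F}$ times the invariant volume form of $V_c$. Therefore
$\rho_c=c_F(\pm d_{\sigma\prec F})^{-r}\chi^m\omega_\sigma^{\otimes r}$.
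\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $r\in w\Z$ be admissible, and $\omega$ a generator on an open subset which meets $Z$. Choose a chart at a closed point $x\in Z$ of this open subset. The sheaf $\omega^{[r]}_{(X',B')}$ is invertible at $x'$, and every invariant prime divisor passes through $x'$. So $r$ is admissible for $(X',B')$, by~\cite[Lemma 4.9]{TFR2}. Let $Z_U$ be a component through $y$ of the preimage of $Z$. It is an lc center, so it dominates an lc center $X'_\sigma$ of $(X',B')$. Let $\omega'$ be the generator given by Lemma~\ref{model}. After shrinking $U$, we have $\omega=u\omega'$ for a unit $u$ on $U$.

Normalization and residues commute with \'etale base change. So a chain over $Z$, or over $X'_\sigma$, splits on $U$ into chains, and every chain over $Z_U$ arises from both sides. In particular, chains over $Z$ exist, and their fields $k(V_c)$ are separable over $K$. Define
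$$
R(\omega)=\{j(\rho_c)\},
$$
where we run over all chains over $Z$ and all $K$-embeddings $j\colon k(V_c)\to K^s$. This is a finite Galois stable set of $r$-forms on $K^s$, and its definition involves no chart.

Fix a $K$-embedding $k(Z_U)\to K^s$. Together with $j$, it defines a $K^s$-point of $V_c\times_XU$. Hence it selects a chain over $Z_U$, and an embedding of its last function field in $K^s$. By Lemma~\ref{model}, every element of $R(\omega)$ is of the form
\begin{equation}\label{loc}
q^r\cdot u|_{Z_U}\cdot\chi^m\omega_\sigma^{\otimes r},\qquad q\in\bF^\times.
\end{equation}
So Lemma~\ref{desc} applies, and we obtain an $r$-form on $Z$
$$
\Res^{[r]}_{X\to Z^n}\omega=\max R(\omega).
$$

If $h$ is a unit, then $R(h\omega)=h|_Z\cdot R(\omega)$. Therefore the divisors $-\frac1r(\max R(\omega))$ glue to a $\Q$-divisor $B_{Z^n}$ on $Z^n$, and $rB_{Z^n}$ has integer coefficients. For the same reason, the maps $\omega\mapsto\max R(\omega)$ glue to an isomorphism $\omega^{[r]}_{(X,B)}|_{Z^n}\isoto \omega^{[r]}_{(Z^n,B_{Z^n})}$. Since $\max R(\omega^{\otimes l})=(\max R(\omega))^{\otimes l}$, the boundary does not depend on $r$.

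The normalizations $Z_U^n$ form an \'etale cover of $Z^n$, and each is \'etale over the corresponding $\Spec k[\Lambda_\sigma\cap\sigma]$. By~\eqref{loc}, $B_{Z^n}$ corresponds to the toric boundary with log discrepancy function $m/r\in\sigma$. Thus $(Z^n,B_{Z^n})$ is locally toric and log canonical.

Suppose $B\ge0$, and choose a chain. The different of an effective boundary is effective, so $\Delta_c=-\frac1r(\rho_c)\ge0$. The morphism $V_c\to Z^n$ is finite and separable, and $\rho_c$ is a constant multiple of $\max R(\omega)$. So the pullback of $B_{Z^n}$ is the sum of $\Delta_c$ and the ramification divisor. Therefore $B_{Z^n}\ge0$.

The last assertion of the theorem is Example~\ref{sharp} below.
\end{proof}

\begin{rem}
Suppose the models have normal components. Then all $d_{\sigma\prec F}$ equal $1$, and $R(\omega)$ has a single element for every even admissible $r$. The construction then gives the residue of~\cite[Theorem 5.8]{TFR2}.
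\end{rem}

\subsection{Sharpness}

\begin{exmp}\label{sharp}
Suppose $w>1$, and set $l=2w$. Choose a positive integer $q$ such that $\zeta=-q$ has order $w$ in $k^\times$. Let $(e_i)_{i\in\Z/l}$ be the standard basis of $\Z^l$. Consider the fan with rays $\tau_i$ spanned by $e_i$, and facets $F_i=\tau_i+\tau_{i+1}$. Set
$$
\Lambda_{F_i}=\Z e_i+\Z qe_{i+1},\qquad \Lambda_{\tau_i}=\Z qe_i.
$$
These lattices define a toric surface $X_0$ which is weakly normal and $S_2$ (\cite[Proposition 2.17]{TFR1}, \cite[Corollary 2.12]{TFR2}). Its normalization consists of $l$ planes, with coordinates $x_i=\chi^{e_i}$ and $y_i=\chi^{qe_{i+1}}$. The coordinate $s_i=\chi^{qe_i}$ of the $i$-th invariant line pulls back to $y_{i-1}$ and to $x_i^q$. Let $\theta$ be the form equal to $\zeta^i\frac{dx_i}{x_i}\wedge\frac{dy_i}{y_i}$ on the $i$-th plane. Both of its residues over the $i$-th line equal $\zeta^{i-1}\frac{ds_i}{s_i}$. So $\theta$ is a generator of degree one, and $(X_0,0)$ is wlc. The rotation $e_i\mapsto e_{i+1}$ multiplies $\theta$ by $\zeta^{\pm1}$.

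Let $\Z/l$ act on an elliptic curve $E$ by translation with a point of order $l$, and set $X=(X_0\times E)/(\Z/l)$. The action is free, so $(X,0)$ is wlc and locally toric, and every $r\ge1$ is admissible. The image $Z$ of $0\times E$ is an lc center, and an elliptic curve. The line bundle $\omega^{[r]}_{(X,0)}|_Z$ is associated to the covering $E\to Z$ and the character $\zeta^{\pm r}$. It has degree zero, and it is trivial only if $w\mid r$. So if $w\nmid r$, it is not isomorphic to $\omega^{[r]}_{(Z,D)}$ for any $D\ge0$ such that $rD$ has integer coefficients.
\end{exmp}

In characteristic zero, this obstruction is the sign which appears in Deligne's residue~\cite{Del71}. In characteristic $p\ge5$, the example shows that it is not enough to take $r$ even.

\begin{exmp}\label{wild}
Let $\Char k=p>0$ and $P=\Spec k[s,t]$. Set $\lambda_1=t$ and $\lambda_2=1$. Let $g_i\colon Q_i\to P$ be the finite covering with equation $x^p+s\lambda_ix^{p-1}-s=0$. Then $Q_i=\Spec k[x,t,u_i^{-1}]$, where $u_i=1-\lambda_ix^{p-1}$, and $s^{-1}=x^{-p}-\lambda_ix^{-1}$. Hence $ds\wedge dt=-\lambda_is^2x^{-2}dx\wedge dt$, and
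$$
\eta=\frac{(ds\wedge dt)^{\otimes p}}{t^ps^{2p-1}}\quad\text{satisfies}\quad
g_i^*\eta=\pm u_i^{-1}\Big(\frac{\lambda_i}{t}\cdot\frac{dx}{x}\wedge dt\Big)^{\otimes p}.
$$
Apply Lemma~\ref{pinch} to $Q_1\sqcup Q_2\to P$. We obtain a wlc threefold $(X,B)$ with smooth normalization. The boundary $\bar C+\bar B$ is $(xy=0)$ on the first component, and $(xyt=0)$ on the second. The line $Z:(s=0)\subset P$ is an lc center, and on each component the line $(x=y=0)$ maps isomorphically onto $Z$. The two iterated residues are $\pm(dt)^{\otimes p}$ and $\pm(\frac{dt}t)^{\otimes p}$, so they induce different boundaries on $Z$. Moreover, the different on the codimension one lc center $P$ has coefficient $2-\frac1p$ at $Z$, so it is not log canonical.
\end{exmp}


\section{Sources of lc centers}


In this section $\Char k=0$. Let $(X,B)$ be a weakly normal log pair, and $Z$ an lc center with generic point $z$. Suppose $B$ is effective near $z$. Set $K=k(Z)$, and fix an algebraic closure $\bar K$. Let $r$ be even and admissible, and $\omega$ a generator near $z$.

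\begin{defn}\label{src}
A {\em source} of $Z$ is a flag $\nu$ of $(k(V),\omega)$, for some component $V$ of $\bar X$, whose center on $X$ is $z$ and which is maximal over $K$. A {\em geometric source} is a pair $(\nu,\iota)$, where $\iota\colon\bar K\to\overline{k(\nu)}$ is a $K$-embedding into an algebraic closure of $k(\nu)$.
\end{defn}

The sources do not depend on $r$ or $\omega$. If $\xi\in\bar X$ is the center of $\nu$, then $k(\xi)$ is contained in $\iota(\bar K)$. So a geometric source determines one of the finitely many $\bar K$-points of $\bar X$ lying over $\Spec\bar K\to X$.

Sources exist. Indeed, take a dlt model of $(\bar X,\bar C+\bar B)$ over an affine neighborhood of $z$, and let $S$ be minimal among its lc centers which have image $Z$. Then $(S,\Delta_S)$ is projective and klt over $z$, so a flag ending at $S$ is a source. We call $(S,\Delta_S)$ a {\em dlt source} of $Z$. For normal $X$, these are the sources of~\cite{Kol16}.

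\subsection{Normal case}

We need Koll\'ar's theorem for all flags, since these behave well under finite maps.

\begin{lem}\label{norm}
Let $Y$ be normal, irreducible and quasi-projective. Let $\omega$ be an $r$-form on $Y$, with $r$ even, such that $\Delta=-\frac1r(\omega)$ is effective and $(Y,\Delta)$ is lc.
\begin{itemize}
\item[a)] If a flag $\nu$ has a center on $Y$, the closure of this center is an lc center.
\item[b)] Let $f\colon Y\to T$ be a projective morphism, and $\Gamma$ a connected component of a closed fiber. If $\nu,\nu'$ are maximal flags with centers in $\Gamma$, there is a $k$-isomorphism $k(\nu)\isoto k(\nu')$ which maps $\Res_\nu\omega$ to $\Res_{\nu'}\omega$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $\dim Y$. Part a) is clear for the empty flag, and if the empty flag is maximal there is no other flag. So let $\nu$ and $\nu'$ start with divisors $E$ and $E'$. Replace $Y$ by a dlt model on which $E,E'$ appear, and $\Gamma$ by its preimage. The remaining terms of $\nu$ form a flag $\nu^-$ of $(k(E),\Res_E\omega)$, with the same center, residue field and residue as $\nu$. By induction, the closure of this center is an lc center of $(E,\Delta_E)$, hence of $(Y,\Delta)$. This proves a).

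For b), replace $T$ by the Stein factorization, so that $\Gamma$ is a fiber. Choose a minimal lc center $W$ inside the closure of the center of $\nu$. Then $W$ and the center of $\nu^-$ lie in the same connected component of $E\cap\Gamma$. The pair $(W,\Delta_W)$ is projective and klt, so a flag on $E$ ending at $W$ is maximal. By induction, applied to $E\to T$, we have
$$
(k(\nu),\Res_\nu\omega)\simeq(k(W),\Res_W\omega).
$$
Similarly, $(k(\nu'),\Res_{\nu'}\omega)\simeq(k(W'),\Res_{W'}\omega)$ for a minimal lc center $W'\subseteq\Gamma$. We conclude by Theorem~\ref{kol}.a).
\end{proof}

\subsection{General case}

Let $x\in X$ be any closed point. Call two points of $\pi^{-1}(x)$ {\em adjacent} if they are the images of points $y,y'\in\bar C^n$ with $g(y)=g(y')$.

\begin{lem}\label{conn}
Any two points of $\pi^{-1}(x)$ are joined by a sequence of adjacent points.
\end{lem}

\begin{proof}
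Let $X^h$ be the spectrum of the henselization of $\cO_{X,x}$. Normalization commutes with henselization. So the irreducible components of $X^h$, of $C\times_XX^h$ and of $\bar C\times_XX^h$ correspond to the points over $x$ of $\bar X$, of $C^n$ and of $\bar C^n$, respectively. The local scheme $X^h$ is $S_2$, hence connected in codimension one by Hartshorne~\cite{Har62}. It remains to consider two distinct components of $X^h$ which contain a common irreducible closed subset $D$ of codimension one. Then $D$ is a component of $C\times_XX^h$. The normalization of each of the two components contains a component of $\bar C\times_XX^h$ which maps onto $D$. These give points $y,y'\in\bar C^n$, and both map to the point of $C^n$ defined by $D$.
\end{proof}

The following is a precise form of Theorem~\ref{B}.a).

\begin{thm}\label{uniq}
Every point of $\pi^{-1}(z)$ is the center of a source of $Z$. If $(\nu,\iota)$ and $(\nu',\iota')$ are geometric sources, there exist $q\in\Q_{>0}$ and an isomorphism $\varphi\colon\overline{k(\nu)}\isoto\overline{k(\nu')}$ such that
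$$
\varphi\circ\iota=\iota'\quad\text{and}\quad\varphi(\Res_\nu\omega)=q^r\Res_{\nu'}\omega.
$$
If they determine the same $\bar K$-point of $\bar X$, we may take $q=1$.
\end{thm}

\begin{proof}
We shrink $X$ so that it is affine and wlc, $B\ge0$, \eqref{gen} holds, and each component of $X$ contains $Z$.

{\em Step 1}: Suppose $Z$ is a closed point $x$. Then $\bar K=k$, and the sources are the maximal flags centered at $x$. The existence of $(\varphi,q)$ is an equivalence relation on sources. By Lemma~\ref{norm}.b), with $f$ the identity, two sources with the same center on $\bar X$ are equivalent, with $q=1$. At least one source exists. By Lemma~\ref{conn}, it suffices to prove the following claim: if $\bar x$ is the center of a source and $\bar x'$ is adjacent to $\bar x$, then some source centered at $\bar x$ is equivalent to a source centered at $\bar x'$.

Let $y,y'\in\bar C^n$ lie over $\bar x,\bar x'$, with $g(y)=g(y')$. Let $Q,Q'$ be the components of $\bar C^n$ through $y,y'$, and $P$ the component of $C^n$ through $g(y)$. Let $V$ be the component of $\bar X$ through $\bar x$, and $Y\to V$ a dlt model. Let $E\subset Y$ be the strict transform of the prime divisor with normalization $Q$. The Stein factorization of $E\to V$ is $E\to Q\to V$.

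By Lemma~\ref{norm}.a), the point $\bar x$ is an lc center. By Theorem~\ref{kol}.b), some lc center of $(E,\Delta_E)$ maps to the point $y$. A minimal such center is projective and klt. It defines a maximal flag $\mu$ of $(k(Q),g^*\eta)$, centered at $y$. By Lemma~\ref{fin}, $\mu$ restricts to a maximal flag $\mu_0$ of $(k(P),\eta)$ centered at $g(y)$, and $\mu_0$ extends to a maximal flag $\mu'$ of $(k(Q'),g^*\eta)$ centered at $y'$.

By~\eqref{gen}, the concatenations $\nu=(Q,\mu)$ and $\nu'=(Q',\mu')$ are sources, centered at $\bar x$ and $\bar x'$. Their residue fields are finite over $k(\mu_0)$, and
$$
\Res_\nu\omega=e^r\Res_{\mu_0}\eta,\qquad \Res_{\nu'}\omega=e'^r\Res_{\mu_0}\eta
$$
for some positive integers $e,e'$. The claim holds with $q=e/e'$, and with $\varphi$ any isomorphism of algebraic closures over $k(\mu_0)$.

{\em Step 2}: We reduce the general case to Step 1. Choose $t_1,\ldots,t_m\in\cO(X)$ which restrict to a transcendence basis of $K/k$, and set $k_0=k(t_1,\ldots,t_m)$. Then $\bar K$ is an algebraic closure of $k_0$. Consider the variety $X'=X\times_{\bA^m}\Spec\bar K$ over $\bar K$, with the induced boundary $B'$. The inclusion $K\subset\bar K$ defines a closed point $x\in X'$. The points of the normalization of $X'$ over $x$ are the $\bar K$-points of $\bar X$ over $\Spec\bar K\to X$.

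Write $\omega=\omega'\otimes\tau$, where $\tau=(dt_1\wedge\cdots\wedge dt_m)^{\otimes r}$ and $\omega'$ is an $r$-form relative to $k_0$. At a prime divisor whose valuation is trivial on $k_0$, the forms $\omega$ and $\omega'$ have the same order, and their residues differ by the factor $\tau$. Moreover, $X'$ is obtained from $X$ by a localization and a separable algebraic extension of the ground field. These operations preserve weak normality and $S_2$, and commute with normalization, conductors, log discrepancies and residues. So $(X',B')$ is a wlc pair over $\bar K$, with $B'\ge0$ and generator $\omega'$.

Let $(\nu,\iota)$ be a geometric source of $Z$. The valuation ring $\cO_\nu$ contains $k_0$, and $\iota$ defines a maximal ideal of $\cO_\nu\otimes_{k_0}\bar K$. Localizing there, we obtain an unramified extension of $\nu$ to a component of $X'$. It is centered at $x$, and its residue field is the compositum $k(\nu)\iota(\bar K)\subseteq\overline{k(\nu)}$. A valuation of $k(\nu)$ is trivial on $K$ if and only if it is trivial on $k_0$. So this extension is a maximal flag for $\omega'$, and its residue $\rho'$ satisfies $\Res_\nu\omega=\rho'\otimes\tau$. In particular, $x$ is an lc center, by Lemma~\ref{norm}.a). Conversely, each source of $x$ restricts to a source of $Z$. The theorem now follows from Step 1, applied to $x\in X'$ over the ground field $\bar K$.
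\end{proof}

The common transcendence degree $\delta(Z)$ of the extensions $k(\nu)/K$ is the {\em coregularity} of $Z$.

\begin{exmp}\label{iso}
Sources need not be birational to each other. Let $E_1\to E_2$ be an isogeny of non-isomorphic elliptic curves. Let $C_2$ be the affine cone over $E_2$ defined by an ample line bundle, and $C_1$ the cone over $E_1$ defined by its pullback. The morphism $C_1\to C_2$ is finite, and \'etale away from the vertex. Apply Lemma~\ref{pinch} to $C_1\sqcup C_2\to C_2$ and a generator $\eta$ of the canonical sheaf of $C_2$. We obtain a wlc pair $(X,0)$. The vertex is an lc center, and both $E_1$ and $E_2$ occur as sources.
\end{exmp}

\begin{exmp}\label{neg}
Effectivity is needed even if $X$ is smooth. On $\bA^3$, let
$$
\theta=\frac{x+y}{xy(y-tx)}\,dx\wedge dy\wedge dt,\qquad B=-(\theta),\qquad Z:(x=y=0).
$$
On the blow-up of $Z$, the polar divisor of $\theta$ is reduced, has normal crossings, and contains the exceptional divisor. So $(\bA^3,B)$ is lc, and $Z$ is an lc center. The exceptional divisor meets the strict transforms of $(x=0)$ and $(y=0)$ in two copies of $Z$. The residues of $\theta$ on them are $\pm dt$ and $\pm\frac{dt}t$.
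\end{exmp}


\section{Adjunction to lc centers of arbitrary codimension}


We keep the setting of Section 3, with $k=\C$.

\subsection{The discriminant and the moduli part}

For a source $\nu$, let $K_\nu$ be the algebraic closure of $K$ in $k(\nu)$. For a divisorial valuation $\tilde v$ of $K_\nu$, set
$$
A_\nu(\tilde v)=\inf\{a(u,\Res_\nu\omega);\ u\text{ a divisorial valuation of }k(\nu),\ u|_{K_\nu}=\tilde v\}.
$$

\begin{lem}\label{Av}
The number $A_\nu(\tilde v)$ depends only on $\omega$ and $v=\tilde v|_K$, and not on $\nu$ or $\tilde v$. We denote it by $A_\omega(v)$.
\end{lem}

\begin{proof}
Call a valuation $\bar u$ of $\overline{k(\nu)}$ divisorial if $u=\bar u|_{k(\nu)}$ is, and set $a(\bar u,\Res_\nu\omega)=a(u,\Res_\nu\omega)$. By Lemma~\ref{fin}.a), these definitions do not change if $k(\nu)$ is replaced by a finite extension.

Fix an extension $\bar v$ of $v$ to $\bar K$. All extensions of $v$ are conjugate, so we can choose $\iota\colon\bar K\to\overline{k(\nu)}$ such that $\bar v\circ\iota^{-1}$ extends $\tilde v$. We claim that
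$$
A_\nu(\tilde v)=\inf\{a(\bar u,\Res_\nu\omega);\ \bar u\text{ divisorial},\ \bar u\circ\iota=\bar v\}.
$$
Each such $\bar u$ restricts to a valuation $u$ over $\tilde v$. Conversely, given $u$, choose any extension $\bar u$. The restriction of $\bar u$ to $\iota(\bar K)$ is conjugate to $\bar v\circ\iota^{-1}$ by an automorphism over $K_\nu$. The fields $k(\nu)$ and $\iota(\bar K)$ are linearly disjoint over $K_\nu$, so this automorphism extends to an automorphism of $\overline{k(\nu)}$ over $k(\nu)$. Hence we may arrange that $\bar u\circ\iota=\bar v$, which proves the claim.

By Theorem~\ref{uniq}, the right hand side is the same for all geometric sources. Indeed, $\varphi(k(\nu))$ and $k(\nu')$ lie in a common finite extension, and the constant $q^r$ does not affect log discrepancies.
\end{proof}

If $h$ is a unit at $z$, then
\begin{equation}\label{unit}
A_{h\omega}(v)=A_\omega(v)+\tfrac1r v(h|_Z).
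\end{equation}
Also $A_{\omega^{\otimes l}}=A_\omega$. So if $v$ has a center on $Z^n$, we obtain a well defined number $A(v)$ by evaluating $A_\omega(v)$ on a generator at the image of this center. Define the {\em discriminant}
$$
B_{Z^n}=\sum_P(1-A(\ord_P))P,
$$
where $P$ runs over the prime divisors of $Z^n$. Next fix $\omega$, and fix a top differential form on $K$, which defines a canonical divisor on each normal model $Z'$ of $K$. The {\em moduli b-divisor} $\bM$ has traces
$$
\bM_{Z'}=-K_{Z'}-\sum_{P\subset Z'}(1-A_\omega(\ord_P))P.
$$
We check below that these are finite sums with rational coefficients. Up to $\Q$-linear equivalence, $\bM$ does not depend on the choices. It is defined on projective models of $K$, even if $Z$ is not proper.

View $\omega$ as a rational section of $\omega^{[r]}_{(X,B)}|_{Z^n}$, and let $rL$ be its divisor. Thus $L$ represents $(K_X+B)|_{Z^n}$. By~\eqref{unit},
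$$
L=K_{Z^n}+B_{Z^n}+\bM_{Z^n}.
$$
The same identity holds on each model over $Z^n$. So the numbers $A(v)$ are the log discrepancies of the generalized pair $(Z^n,B_{Z^n}+\bM)$.

Let $(S,\Delta_S)$ be a dlt source, with flag $\nu$. Its fiber over $z$ is a projective klt pair over $K_\nu$, with effective boundary. Choose a contraction $\hat S\to T$ of normal projective varieties with this generic fiber, so that $k(T)=K_\nu$. Endow $\hat S$ with the boundary $-\frac1r(\Res_\nu\omega)$. This is a fibration as in Theorem~\ref{mod}; let $\tilde\bM$ be its moduli b-divisor. For a prime divisor $\tilde P$ on a model $T'$ of $T$, the number $A_\nu(\ord_{\tilde P})$ is the log canonical threshold of the fiber over the generic point of $\tilde P$. Thus the infimum is attained and rational, it equals $1$ for almost all $\tilde P\subset T'$, and by the definition of the moduli part we may take
$$
\tilde\bM_{T'}=-K_{T'}-\sum_{\tilde P\subset T'}(1-A_\nu(\ord_{\tilde P}))\tilde P.
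$$
Let $h\colon T'\to Z'$ be the normalization in $K_\nu$ of a normal model $Z'$ of $K$. If $\tilde P$ lies over $P$ with ramification index $e$, then $A_\nu(\ord_{\tilde P})=eA_\omega(\ord_P)$ by Lemma~\ref{Av}. This gives the finiteness and rationality claimed above. By the Hurwitz formula, it also gives
\begin{equation}\label{pull}
\tilde\bM_{T'}=h^*\bM_{Z'}.
\end{equation}
By flattening, each projective model of $K_\nu$ is dominated by such a $T'$, with $Z'$ smooth and projective.

\begin{prop}\label{semi}
$\bM$ is b-semiample.
\end{prop}

\begin{proof}
By Theorem~\ref{mod}.c), we can choose $Z'$ smooth and projective such that $\tilde\bM$ descends to $T'$ and $\tilde\bM_{T'}$ is semiample. By~\eqref{pull}, and taking norms, $\bM_{Z'}$ is semiample. Let $Z''\to Z'$ be a higher model, with normalization $T''$ in $K_\nu$. Both $\bM_{Z''}$ and $\bM_{Z'}$ pull back to $\tilde\bM_{T''}$. So $\bM_{Z''}$ is the pullback of $\bM_{Z'}$.
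\end{proof}

This completes the proof of Theorem~\ref{B}.b).

\subsection{Residue isomorphisms}

\begin{defn}\label{crep}
Let $m$ be a positive multiple of $r$. A {\em crepant residue} of $\omega$, of degree $m$, is an $m$-form $\alpha$ on $K$ such that $a(v,\alpha)=A_\omega(v)$ for every divisorial valuation $v$ of $K$.
\end{defn}

For given $m$, such a form is unique up to a constant. Suppose it exists. If $h\omega$ is a generator on some open subset which meets $Z$, then $(h|_Z)^{m/r}\alpha$ has divisor $-mB_{Z^n}$ over this subset, by~\eqref{unit}. So $mB_{Z^n}$ has integer coefficients, and $\omega^{\otimes m/r}\mapsto\alpha$ defines a {\em crepant residue isomorphism}
$$
\omega^{[m]}_{(X,B)}|_{Z^n}\isoto\omega^{[m]}_{(Z^n,B_{Z^n})}.
$$
Write an $m$-form as $\alpha=f\kappa^{\otimes m}$, where $\kappa$ is the fixed top form on $K$. Then $\alpha$ is a crepant residue if and only if $(f)=m\bM_{Z'}$ on every model $Z'$. Thus a crepant residue of degree $m$ exists if and only if $m\bM\sim0$.

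The next two theorems prove parts c) and d) of Theorem~\ref{B}.

\begin{thm}\label{zero}
Suppose $\delta(Z)=0$. Then the residue of $\omega$ at each source is the pullback of an $r$-form on $K$, which is a crepant residue. Only finitely many forms occur, and their quotients are $r$-th powers of positive rational numbers. The largest one defines a canonical isomorphism
$$
\Res^{[r]}_{X\to Z^n}\colon \omega^{[r]}_{(X,B)}|_{Z^n}\isoto \omega^{[r]}_{(Z^n,B_{Z^n})}.
$$
\end{thm}

\begin{proof}
For each geometric source $(\nu,\iota)$, the embedding $\iota$ is an isomorphism. Let $R(\omega)$ be the set of all forms $\iota^{-1}(\Res_\nu\omega)$ on $\bar K$. It is Galois stable. In Theorem~\ref{uniq} we must have $\varphi=\iota'\circ\iota^{-1}$. So the quotient of two elements of $R(\omega)$ is the $r$-th power of a positive rational number. Moreover, $R(\omega)$ has at most one element for each $\bar K$-point of $\bar X$ over $\Spec\bar K\to X$, so it is finite. By Lemma~\ref{desc}, its elements are forms on $K$. By Lemma~\ref{fin}.a), they are crepant residues. Finally, $\max R(h\omega)=h|_Z\max R(\omega)$ for each unit $h$ at $z$, so the isomorphism does not depend on $\omega$.
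\end{proof}

\begin{rem}
Suppose $(X,B)$ is locally toric. In a model, each invariant prime divisor containing an lc center is itself an lc center, so $B$ is effective near $z$. A chain over $Z$ is a source, so $\delta(Z)=0$. The models also show that each $\bar K$-point of $\bar X$ over $\Spec\bar K\to X$ is reached by a chain. Hence the set $R(\omega)$ is that of Section 2, and Theorems~\ref{A} and~\ref{zero} give the same boundary and the same residue.
\end{rem}

A dlt source $(S,\Delta_S)$, with flag $\nu$, is {\em isotrivial} if its fiber over $z$ becomes isomorphic, over a finite extension of $K_\nu$, to the base change of a pair defined over $\C$.

\begin{thm}\label{tors}
The following properties are equivalent:
\begin{itemize}
\item[a)] $\omega$ has a crepant residue, of some degree.
\item[b)] $\bM\sim_\Q0$.
\item[c)] Every dlt source of $Z$ is isotrivial.
\item[d)] Some dlt source of $Z$ is isotrivial.
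\end{itemize}
\end{thm}

\begin{proof}
We saw above that a) and b) are equivalent. Fix a dlt source. By~\eqref{pull}, and taking norms, $\bM\sim_\Q0$ if and only if $\tilde\bM\sim_\Q0$.

$b)\Longrightarrow c)$ Apply Theorem~\ref{mod}.b) to $\hat S\to T$. The b-divisor $\bM^!$ is b-nef and big, and its pullback to $\bar T$ is torsion. So $T^!$ is a point, and the source is isotrivial.

$c)\Longrightarrow d)$ holds since dlt sources exist.

$d)\Longrightarrow b)$ After a finite extension $K'$ of $K_\nu$, the generic fiber is $(S_0,\Delta_0)\times\Spec K'$, for a projective klt pair $(S_0,\Delta_0)$ over $\C$. Then $\Res_\nu\omega=\beta\otimes\alpha'$, where $\beta$ is an $r$-form on $S_0$ with divisor $-r\Delta_0$, and $\alpha'$ is an $r$-form on $K'$. On each smooth model of $K'$, the discriminant of the product family is $-\frac1r(\alpha')$. So the moduli b-divisor of this family is torsion. By Theorem~\ref{mod}.a), so is $\tilde\bM$.
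\end{proof}

\subsection{Inversion of adjunction}

From now on $B$ is effective on all of $X$. The first lemma concerns normal pairs, and follows the method of~\cite[Section 5]{FH1}.

\begin{lem}\label{good}
Let $V$ be normal, irreducible and affine, and $\omega$ an $r$-form such that $\Delta=-\frac1r(\omega)$ is effective. Let $N$ be the non-lc locus of $(V,\Delta)$, and $\bar Z$ an lc center. There is a projective surjective morphism $f\colon S\to\bar Z$, with $S$ normal, which is a dlt source of $\bar Z$ over $V\setminus N$ and has the following properties. The divisor $\Delta_S=-\frac1r(\Res_S\omega)$ is effective, and the non-lc locus of $(S,\Delta_S)$ equals
$$
\Supp\Delta_S^{>1}=f^{-1}(N).
$$
\end{lem}

\begin{proof}
Take $\mu\colon Y\to V$ as in Theorem~\ref{fh}. Write $\Delta_Y=\Theta+G$, where $\Theta=\Delta_Y^{<1}+\Supp\Delta_Y^{\ge1}$. Then $G\ge0$ and $\Supp G=\mu^{-1}(N)\subseteq\lfloor\Theta\rfloor$. Let $S$ be minimal among the lc centers of $(Y,\Theta)$ which have image $\bar Z$. It is not contained in $\Supp G$. So $\Delta_S=\Theta_S+G|_S$, where $(S,\Theta_S)$ is the dlt pair induced by $(Y,\Theta)$. The components of $G|_S$ are lc centers of $(Y,\Theta)$, hence components of $\lfloor\Theta_S\rfloor$. The lemma follows.
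\end{proof}

\begin{prop}\label{sat}
The non-lc locus $N$ of $(\bar X,\bar C+\bar B)$ equals $\pi^{-1}((X,B)_{-\infty})$.
\end{prop}

\begin{proof}
We may suppose $X$ is affine and~\eqref{gen} holds. Apply Lemma~\ref{good} to a component of $\bar C$. Then $S$ is birational to this component. So the non-lc locus of $(\bar C^n,-\frac1r(g^*\eta))$ is the preimage of $N$. By Lemma~\ref{fin}.a), c) and the going-down theorem, it is also the preimage under $g$ of the non-lc locus of $(C^n,-\frac1r(\eta))$. Hence if one of two adjacent points lies in $N$, so does the other. We conclude by Lemma~\ref{conn}.
\end{proof}

The following is Theorem~\ref{B}.e).

\begin{thm}\label{inv}
Let $v$ run over the divisorial valuations of $K$ which have a center on $Z^n$.
\begin{itemize}
\item[a)] $B_{Z^n}$ is effective.
\item[b)] The union of the closures of the centers of all $v$ with $A(v)<0$ is the preimage in $Z^n$ of $(X,B)_{-\infty}$.
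\item[c)] $A(v)>0$ for all $v$ if and only if $(X,B)$ is wlc near $Z$ and $Z$ contains no other lc center.
\end{itemize}
\end{thm}

\begin{proof}
The statements are local, so let $X$ be affine with a generator $\omega$. Choose an lc center $\bar Z$ of the normalization which maps onto $Z$, and take $S$ as in Lemma~\ref{good}. The induced morphism $S\to Z^n$ is projective and surjective. By Lemma~\ref{Av}, we may compute $A$ on $S$.

a) Let $P\subset Z^n$ be a prime divisor. Choose a prime divisor $D\subset S$ which dominates $P$, and write $\ord_D|_K=e\ord_P$ with $e\ge1$. Since $\Delta_S\ge0$, we have $A(\ord_P)\le\frac1e a(\ord_D,\Res_S\omega)\le1$.

b) By Lemma~\ref{good} and Proposition~\ref{sat}, the preimage of $(X,B)_{-\infty}$ in $S$ is $\Supp\Delta_S^{>1}$, the non-lc locus of $(S,\Delta_S)$. If $A(v)<0$, then $v$ is the restriction of a valuation with negative log discrepancy. The latter has a center on $S$, which lies in this locus. Conversely, let $D$ be a component of $\Delta_S^{>1}$. It does not dominate $Z$. So $v=\ord_D|_K$ is divisorial, $A(v)<0$, and the center of $v$ is the generic point of the image of $D$.

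c) By b), we may suppose $(X,B)$ is wlc, so that $A\ge0$. Suppose $A(v)=0$. The infimum is attained, so a flag ending at $S$ can be prolonged by a divisor whose valuation restricts to a multiple of $v$. By Lemma~\ref{norm}.a), the center of $v$ on $Z$ is the generic point of an lc center. This lc center differs from $Z$.

Conversely, let $Z'\subsetneq Z$ be an lc center. Choose a point of $\bar Z$ over the generic point of $Z'$. By Theorem~\ref{uniq} for $Z'$ and Lemma~\ref{norm}.a), its closure is an lc center of the normalization. By Theorem~\ref{kol}.b), the pair $(S,\Delta_S)$ has an lc center which does not dominate $Z$. So $\lfloor\Delta_S\rfloor$ has a component $D$. It does not dominate $Z$, by the minimality of $S$. Then $v=\ord_D|_K$ satisfies $A(v)\le0$.
\end{proof}

In particular, every lc center inherits an ordinary log structure, canonical or not.

\begin{cor}\label{pair}
Let $(X,B)$ be a quasi-projective wlc pair over $\C$, with $B\ge0$, and let $Z$ be an lc center. There exists $D\ge0$ such that $(Z^n,D)$ is log canonical and $(K_X+B)|_{Z^n}\sim_\Q K_{Z^n}+D$. If $Z$ is a minimal lc center, we can choose $(Z^n,D)$ klt.
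\end{cor}

\begin{proof}
Choose a projective resolution $Z'\to Z^n$ such that $\bM$ descends to $Z'$, $\bM_{Z'}$ is semiample, and $B_{Z'}=\sum_P(1-A(\ord_P))P$ has simple normal crossings support. By Theorem~\ref{inv}, the coefficients of $B_{Z'}$ are at most $1$, and less than $1$ if $Z$ is minimal. Let $H$ be a general member of a free linear system $|m\bM_{Z'}|$, with $m\ge2$. Take for $D$ the pushforward of $B_{Z'}+\frac1mH$. It is effective, since $B_{Z^n}$ is.
\end{proof}

Theorem~\ref{zero} controls the degree of the residue when $\delta(Z)=0$. Our arguments give no such control for isotrivial sources of positive dimension.

\begin{question}
In Theorem~\ref{tors}, can the degree of a crepant residue be bounded in terms of $r$ and $\delta(Z)$ only?
\end{question}


\begin{thebibliography}{BFMT}

\bibitem[Amb05]{Amb05}
F.~Ambro, {\em The moduli b-divisor of an lc-trivial fibration}, Compos. Math. 141 (2005), 385--403.

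\bibitem[TFR1]{TFR1}
F.~Ambro, {\em On toric face rings I}, arXiv:1705.02759.

\bibitem[TFR2]{TFR2}
F.~Ambro, {\em On toric face rings II}, arXiv:1705.02760.

\bibitem[ABB+]{ABB}
K.~Ascher, D.~Bejleri, H.~Blum, K.~DeVleming, G.~Inchiostro, Y.~Liu, X.~Wang, {\em Moduli of boundary polarized Calabi--Yau pairs}, arXiv:2307.06522.

\bibitem[BFMT]{BFMT}
B.~Bakker, S.~Filipazzi, M.~Mauri, J.~Tsimerman, {\em Baily--Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

\bibitem[Del71]{Del71}
P.~Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[FMM]{FMM}
S.~Filipazzi, M.~Mauri, J.~Moraga, {\em Index of coregularity zero log Calabi--Yau pairs}, arXiv:2209.02925.

\bibitem[FG14]{FG14}
O.~Fujino, Y.~Gongyo, {\em On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier 64 (2014), 1721--1735.

\bibitem[FH1]{FH1}
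O.~Fujino, K.~Hashizume, {\em Existence of log canonical modifications and its applications}, Eur. J. Math. 9 (2023); arXiv:2103.01417.

\bibitem[FH2]{FH2}
O.~Fujino, K.~Hashizume, {\em Adjunction and inversion of adjunction}, Nagoya Math. J. 249 (2023); arXiv:2105.14531.

\bibitem[Hac14]{Hac14}
C.~D.~Hacon, {\em On the log canonical inversion of adjunction}, Proc. Edinb. Math. Soc. 57 (2014), 139--143.

\bibitem[Har62]{Har62}
R.~Hartshorne, {\em Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem[Kol13]{Kbook}
J.~Koll\'ar, {\em Singularities of the minimal model program}, Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[Kol16]{Kol16}
J.~Koll\'ar, {\em Sources of log canonical centers}, in Minimal models and extremal rays (Kyoto, 2011), Adv. Stud. Pure Math. 70 (2016), 29--48; numbering as in arXiv:1107.2863.

\end{thebibliography}

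\end{document}
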